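\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\ii}{{\rm i}}

\begin{document}

\title[Inverse random potential scattering: a short proof]{Inverse random potential scattering for the polyharmonic wave equation: a short proof of the far-field recovery formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper concerns the scattering of polyharmonic waves in two and three dimensions by a complex-valued, microlocally isotropic Gaussian potential. Li, Li, Wang, and Yang showed that frequency averages of the backscattered far field of one realization converge to the Fourier transforms of the strengths of the covariance and relation operators. We give a short, self-contained proof. Multiple scattering is controlled in one wavenumber-dependent Sobolev norm of integer order, and almost sure convergence is obtained by differentiating the frequency average. The proof also removes their additional restriction on the order of the potential. Their closing assertion, that one frequency increment or one direction already determines the strengths, is shown to be false and is replaced by a correct uniqueness statement for countably many measurements.
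\end{abstract}

\maketitle

\section{Introduction}

Polyharmonic wave equations are obtained by replacing the Laplacian in the Helmholtz equation with one of its powers. The best known example is the biharmonic equation for flexural waves in a thin plate \cite{BH20}. When a medium varies irregularly on small scales, it is natural to model its coefficients as random fields and to look for their statistics. The realizations may then be distributions, and often only one of them can be probed.

We consider the equation
\begin{equation}\label{eq:model}
(-\Delta)^nu-\kappa^{2n}u+\rho u=0\quad\text{in }\R^d,
\end{equation}
where $d\in\{2,3\}$, $n\ge2$ is an integer, and $\kappa>0$ is the (modified) wavenumber. The potential $\rho$ is a complex-valued generalized microlocally isotropic Gaussian (GMIG) random field, whose covariance operator has order $-m$. We write $u=u^{\rm i}+u^{\rm s}$, where $u^{\rm i}(x,\theta,\kappa)=e^{\ii\kappa x\cdot\theta}$ with $\theta\in\Sp$, and impose the radiation condition
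\begin{equation}\label{eq:radia}
\lim_{r\to\infty}\int_{|x|=r}|\partial_ru^{\rm s}-\ii\kappa u^{\rm s}|^2\,dS=0.
\end{equation}
The far-field pattern $u^\infty$ is defined by
\[
u^{\rm s}(x,\theta,\kappa)=\frac{e^{\ii\kappa|x|}}{|x|^{\frac{d-1}2}}\left[u^\infty(\hat x,\theta,\kappa)+O(|x|^{-1})\right],\quad \hat x=\frac{x}{|x|},\quad |x|\to\infty.
\]
The direct problem is to solve \eqref{eq:model}--\eqref{eq:radia} for a given realization of $\rho$. The inverse problem is to find the leading coefficients, or strengths, $a^c_\rho$ and $a^r_\rho$ of the covariance and relation operators of $\rho$ from the values $u^\infty(\hat x,-\hat x,\kappa)$ for that realization.

Recovery from a single realization goes back to Lassas, P\"aiv\"arinta, and Saksman \cite{LPS}, who used near-field data for the planar Schr\"odinger equation. Caro, Helin, and Lassas \cite{CHL} treated far-field data in three dimensions by correlating two wavenumbers $\kappa$ and $\kappa+\tau$. Later work covers simultaneous random sources and potentials \cite{LLM}, elastic waves \cite{LLWa,LLWb}, biharmonic waves \cite{LW}, relation operators of random sources \cite{LLWc}, and stability \cite{WXZ}; see also the survey \cite{Ma}. The work closest to ours is that of Li, Li, Wang, and Yang \cite{LLWY}. They solved the direct problem \eqref{eq:model}--\eqref{eq:radia} for $m\in(d-2n+1,d]$ and large $\kappa$. Their main result \cite[Theorem 4.3]{LLWY} gives the recovery formulas \eqref{eq:main1}--\eqref{eq:main2} below under the additional condition
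\begin{equation}\label{eq:old}
m>\frac{4d-4n+2}{3}.
\end{equation}
Its proof relies on $L^p$-Sobolev regularity of $\rho$, on resolvent estimates and product rules in fractional Sobolev spaces imported or adapted from earlier papers, and on a polarization into fourteen real Gaussian processes followed by two Borel--Cantelli arguments.

The purpose of this work is to prove these formulas more simply. We keep the plan of \cite{LPS,CHL,LLWY}: the first Born term is averaged with the help of Gaussian fourth moments, and the rest is shown to be negligible. There are three changes. First, the wave is measured in $H^n$ with every derivative divided by $\kappa$. Then the only product rule needed is that $H^n$ is an algebra, and the only regularity of $\rho$ needed follows from a bound on $\E|\widehat\rho(\xi)|^2$. Second, the resolvent estimate is reduced to a pointwise bound for one Fourier transform, which we prove directly. Third, both correlations are treated by one use of Isserlis' formula, and their averages converge almost surely because the squared error has finite total variation. No result of \cite{LLWY} is used. Apart from basic analysis, we need only the asymptotics of Bessel functions, Rellich's lemma, the algebra property, and Isserlis' formula.

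The tools themselves are not new. The norms are the usual semiclassical ones \cite{Zw}, Lemma \ref{lm:H} is a local resolvent estimate of Agmon's type \cite{Ag}, and the truncation of the Green function is borrowed from Vainikko \cite{Va}. Lemma \ref{lm:X} is a continuous-parameter case of a classical second moment criterion \cite{DEL,Ly}.

Our main result, Theorem \ref{tm:main}, differs from \cite[Theorem 4.3]{LLWY} in two respects. The formulas are proved for all $m\in(d-2n+1,d]$, so that \eqref{eq:old} is unnecessary. On the other hand, the last sentence of that theorem asserts that the limits for one increment $\tau$, or for one direction $\hat x$, determine the strengths. This is false, as Remark \ref{rk:false} shows. We prove uniqueness from countably many measurements when both parameters vary.

Throughout, $\widehat f(\xi)=\int f(x)e^{-\ii x\cdot\xi}dx$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $H^t=H^t(\R^d)$, and $\langle f,g\rangle$ is the bilinear pairing of distributions and functions. The constant implied by $\lesssim$ is deterministic and does not depend on the wavenumbers, the averaging parameter $Q$, or the directions.

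Section \ref{sec:pre} collects what we need about the random field and the radiation condition. Section \ref{sec:direct} solves the direct problem, section \ref{sec:inverse} proves the main theorem, and section \ref{sec:con} concludes.

\section{Preliminaries}\label{sec:pre}

This section describes the random model, which is that of \cite{LLWY}, and shows that \eqref{eq:radia} excludes nontrivial solutions of the free equation.

\subsection{Real-valued GMIG random fields}

Let $D\subset\R^d$ be a bounded domain. Let $\rho_j$ be a centered real Gaussian random distribution supported in $\overline D$, with covariance operator given by $\langle\mathcal C_j\varphi,\psi\rangle=\E[\langle\rho_j,\varphi\rangle\langle\rho_j,\psi\rangle]$. It is a GMIG field of order $-m_j$ in $D$ if $\mathcal C_j$ is a classical pseudo-differential operator with principal symbol $a_j(x)|\xi|^{-m_j}$, where $0\le a_j\in C_0^\infty(D)$. Thus the full symbol $\sigma_j$ vanishes for $x\notin\overline D$ and satisfies
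\[
|\partial_x^\alpha\sigma_j(x,\xi)|\lesssim\langle\xi\rangle^{-m_j},\qquad \lim_{|\xi|\to\infty}|\xi|^{m_j}\sigma_j(x,\xi)=a_j(x)\quad\text{uniformly in }x.
\]

Since $\rho_j$ has compact support, $\widehat{\rho_j}$ is a Gaussian process with smooth paths, and we may take $\varphi=e^{\ii x\cdot\zeta}$ and $\psi=e^{-\ii x\cdot\xi}$ above. As $\mathcal C_je^{\ii x\cdot\zeta}=\sigma_j(x,\zeta)e^{\ii x\cdot\zeta}$ and $\widehat{\rho_j}(-\zeta)=\overline{\widehat{\rho_j}(\zeta)}$, this gives
\begin{equation}\label{eq:cov}
\E\big[\widehat{\rho_j}(\xi)\overline{\widehat{\rho_j}(\zeta)}\big]=\int_{\R^d}\sigma_j(x,\zeta)e^{-\ii x\cdot(\xi-\zeta)}dx=O\big(\langle\zeta\rangle^{-m_j}\langle\xi-\zeta\rangle^{-1}\big),
\end{equation}
where we integrate by parts once when $|\xi-\zeta|\ge1$.

\subsection{Complex-valued GMIG random fields}

The following hypothesis is in force for the rest of the paper.

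\begin{assumption}\label{as:rho}
The potential is $\rho=\rho_1+\ii\rho_2$, where $\rho_1,\rho_2$ are independent centered real-valued GMIG fields in $D$ of orders $-m_1,-m_2$, with $m_1,m_2\in(d-2n+1,d]$. We put $m=\min\{m_1,m_2\}$.
\end{assumption}

The covariance and relation operators of $\rho$ are $\mathcal C_1+\mathcal C_2$ and $\mathcal C_1-\mathcal C_2$, with symbols $\sigma^c_\rho=\sigma_1+\sigma_2$ and $\sigma^r_\rho=\sigma_1-\sigma_2$. Their strengths are the uniform limits
\begin{equation}\label{eq:strength}
a^\eta_\rho(x)=\lim_{|\xi|\to\infty}|\xi|^m\sigma^\eta_\rho(x,\xi),\quad\eta\in\{c,r\},
\end{equation}
which belong to $C_0^\infty(D)$.

We fix once and for all a number $s$ such that
\begin{equation}\label{eq:s}
0\le\frac{d-m}2<s<n,\qquad \varepsilon:=2n-1-2s-\frac m2>0.
\end{equation}
Any $s$ slightly larger than $\frac{d-m}2$ will do. Indeed, $\frac{d-m}2<n$, and at $s=\frac{d-m}2$ the value of $\varepsilon$ is $2n-1-d+\frac m2>\frac12(2n-1-d)\ge0$.

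\begin{lemma}\label{lm:rho}
The random variable $M:=\|\rho\|_{H^{-s}}$ is almost surely finite.
\end{lemma}

\begin{proof}
By \eqref{eq:cov}, $\E M^2\lesssim\int\langle\xi\rangle^{-2s-m}d\xi$, and $2s+m>d$.
\end{proof}

\subsection{The radiation condition}

Write $P=(-\Delta)^n-\kappa^{2n}$. That a single radiation condition suffices was observed in \cite{BH20} for $n=2$ and in \cite{LLWY} in general. We use this fact in the following form.

\begin{lemma}\label{lm:free}
If $Pw=0$ in $\R^d$ and $w$ satisfies \eqref{eq:radia}, then $w=0$.
\end{lemma}

\begin{proof}
The function $w$ is smooth by ellipticity. By \eqref{eq:radia}, the map $r\mapsto e^{-\ii\kappa r}w(r\,\cdot)\in L^2(\Sp)$ has a bounded derivative. It therefore grows at most linearly, and $w$ is tempered. The symbol of $P$ is $|\xi|^2-\kappa^2$ times a polynomial bounded below by $\kappa^{2n-2}$. Dividing by this polynomial gives $\Delta w+\kappa^2w=0$. Green's formula now yields $\operatorname{Im}\int_{|x|=r}\overline w\,\partial_rw\,dS=0$, so that \eqref{eq:radia} reads $\int_{|x|=r}(|\partial_rw|^2+\kappa^2|w|^2)\,dS\to0$. By Rellich's lemma \cite{CK}, a solution of the Helmholtz equation with $\int_{|x|=r}|w|^2dS\to0$ vanishes.
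\end{proof}

\section{The direct scattering problem}\label{sec:direct}

The arguments of this section are deterministic. We fix a realization with $M<\infty$, let $\kappa\ge1$, and equip $H^n$ and $H^{-n}$ with the mutually dual norms
\[
\|f\|_\pm^2=(2\pi)^{-d}\int_{\R^d}\langle\xi/\kappa\rangle^{\pm2n}|\widehat f(\xi)|^2d\xi .
\]

\subsection{The integral operators}

Let $\kappa_j=\kappa e^{\ii j\pi/n}$ for $0\le j<n$. Let $\Phi_j(x)$ be $\frac\ii4H_0^{(1)}(\kappa_j|x|)$ if $d=2$ and $e^{\ii\kappa_j|x|}/(4\pi|x|)$ if $d=3$, so that $(-\Delta-\kappa_j^2)\Phi_j=\delta$. The partial fraction expansion of $(z^n-\kappa^{2n})^{-1}$ shows that the radial function
\[
G=-\frac1{n\kappa^{2n}}\sum_{j=0}^{n-1}\kappa_j^2\Phi_j
\]
satisfies $PG=-\delta$. In the sector $0\le\arg z\le\pi$, the function $H_0^{(1)}(z)$ has a logarithmic singularity at $0$, and it and each of its derivatives are $O(|z|^{-1/2}e^{-\operatorname{Im}z})$ for $|z|\ge1$ \cite[\S\S10.6, 10.7, 10.17]{NIST}. Hence, in both dimensions,
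\begin{equation}\label{eq:G}
|\partial^\alpha G(x)|\lesssim\kappa^{|\alpha|+\frac{d+1}2-2n}|x|^{-\frac{d-1}2}\quad\text{if }\alpha=0\text{ or }|x|\ge1.
\end{equation}

For $j\ge1$, the function $\Phi_j$ and its derivatives decay exponentially. The standard asymptotics of $\Phi_0$ \cite{CK} therefore show that, for a compactly supported distribution $f$, the convolution $G*f$ satisfies \eqref{eq:radia} and has the far-field pattern
\begin{equation}\label{eq:far}
-\frac{C_d}{n}\kappa^{\frac{d+1}2-2n}\widehat f(\kappa\hat x),\qquad C_2=\frac{e^{\ii\pi/4}}{\sqrt{8\pi}},\quad C_3=\frac1{4\pi}.
\end{equation}

Fix a radial $\chi\in C_0^\infty(\R^d)$ with $\chi(x)=1$ for $|x|\le1+\operatorname{diam}D$, and define
\[
\mathcal H_\kappa f=(\chi G)*f,\qquad \mathcal K_\kappa v=\mathcal H_\kappa(\rho v).
\]
The truncation is invisible to the potential, in the sense that
\begin{equation}\label{eq:trunc}
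\operatorname{supp}f\subset\overline D\quad\Longrightarrow\quad G*f-\mathcal H_\kappa f\text{ is smooth and vanishes near }\overline D.
\end{equation}

\begin{lemma}\label{lm:H}
For $f\in H^{-n}$ we have $\|\mathcal H_\kappa f\|_+\lesssim\kappa^{1-2n}\|f\|_-$.
\end{lemma}

\begin{proof}
By the definition of the norms, it suffices to prove that
\begin{equation}\label{eq:mult}
(\kappa^2+|\xi|^2)^n|\widehat{\chi G}(\xi)|\lesssim\kappa,\quad\xi\in\R^d.
\end{equation}
We have $P(\chi G)=-\delta+h$, where $h$ is a linear combination of products $\partial^\beta\chi\,\partial^\alpha G$ with $\beta\ne0$ and $|\alpha|\le2n-1$. By \eqref{eq:G}, $\|h\|_{L^1}\lesssim\kappa^{\frac{d-1}2}\le\kappa$. Hence $\big||\xi|^{2n}-\kappa^{2n}\big|\,|\widehat{\chi G}(\xi)|\lesssim\kappa$, which gives \eqref{eq:mult} unless $\kappa/2\le|\xi|\le2\kappa$.

In that remaining range we use polar coordinates. The mean of $e^{-\ii x\cdot\xi}$ over $|x|=r$ is $J_0(r|\xi|)$ if $d=2$ and $\sin(r|\xi|)/(r|\xi|)$ if $d=3$, so it is $O((r\kappa)^{-\frac{d-1}2})$. Since $\chi G$ is radial, \eqref{eq:G} gives
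\[
|\widehat{\chi G}(\xi)|\lesssim\int_0^\infty|\chi(r)|\,\kappa^{\frac{d+1}2-2n}r^{-\frac{d-1}2}(r\kappa)^{-\frac{d-1}2}r^{d-1}dr\lesssim\kappa^{1-2n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:K}
For $\theta\in\Sp$ and $v\in H^n$, the products $\rho u^{\rm i}$ and $\rho v$ belong to $H^{-n}$, and
\[
\|\rho u^{\rm i}(\cdot,\theta,\kappa)\|_-\lesssim M\kappa^s,\qquad\|\mathcal K_\kappa v\|_+\lesssim M\kappa^{-\varepsilon}\|v\|_+ .
\]
\end{lemma}

\begin{proof}
Since $0<s<n$, we have $\langle\xi/\kappa\rangle^{-n}\le\langle\xi/\kappa\rangle^{-s}\le\kappa^s\langle\xi\rangle^{-s}$, and so $\|\rho\|_-\le M\kappa^s$. Multiplication by $u^{\rm i}$ translates $\xi/\kappa$ by a unit vector, which changes the weight by a bounded factor. This proves the first estimate.

As $n>d/2$, the space $H^n$ is an algebra: $\|vw\|_{H^n}\lesssim\|v\|_{H^n}\|w\|_{H^n}$ \cite[Theorem 4.39]{AF}. Since $\|v\|_+=\kappa^{-d/2}\|v(\cdot/\kappa)\|_{H^n}$, it follows that $\|vw\|_+\lesssim\kappa^{d/2}\|v\|_+\|w\|_+$. The product defined by $\langle\rho v,w\rangle=\langle\rho,vw\rangle$ thus satisfies $\|\rho v\|_-\lesssim M\kappa^{s+d/2}\|v\|_+$. The second estimate follows from Lemma \ref{lm:H}, because \eqref{eq:s} gives
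\[
s+\frac d2+1-2n<2s+\frac m2+1-2n=-\varepsilon.\qedhere
\]
\end{proof}

\subsection{Well-posedness of the direct problem}

The two lemmas make the Lippmann--Schwinger equation solvable by a Neumann series at high frequency.

\begin{theorem}\label{tm:direct}
There is $\kappa_*=\kappa_*(M)$ such that, for $\kappa\ge\kappa_*$ and $\theta\in\Sp$, the problem \eqref{eq:model}--\eqref{eq:radia} has exactly one distributional solution $u\in H^n_{\rm loc}(\R^d)$. Near $\overline D$ it equals $u^{\rm i}+v$, where $v\in H^n$ depends continuously on $\kappa$ and
\begin{equation}\label{eq:v}
\|v\|_+\lesssim M\kappa^{s+1-2n}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lm:K}, $\mathcal K_\kappa$ has norm at most $\frac12$ on $(H^n,\|\cdot\|_+)$ for large $\kappa$. Then
\begin{equation}\label{eq:LS}
v=\mathcal H_\kappa(\rho u^{\rm i})+\mathcal K_\kappa v
\end{equation}
has the unique solution $v=\sum_{j\ge0}\mathcal K_\kappa^j\mathcal H_\kappa(\rho u^{\rm i})$, and Lemmas \ref{lm:H} and \ref{lm:K} give \eqref{eq:v}. By \eqref{eq:mult} and dominated convergence, $\mathcal H_\kappa:H^{-n}\to H^n$ is strongly continuous in $\kappa$. Each term of the series is therefore continuous in $\kappa$, and so is its locally uniform sum $v$.

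Put $u=u^{\rm i}+G*(\rho u^{\rm i}+\rho v)$. By \eqref{eq:trunc} and \eqref{eq:LS}, $u$ belongs to $H^n_{\rm loc}$ and equals $u^{\rm i}+v$ near $\overline D$. Hence $u^{\rm s}=G*(\rho u)$, and $u$ solves \eqref{eq:model}--\eqref{eq:radia}. Conversely, any solution $u\in H^n_{\rm loc}$ satisfies $u^{\rm s}=G*(\rho u)$, by Lemma \ref{lm:free} applied to the difference of the two sides. Then $\mathcal H_\kappa(\rho u)$ equals $u^{\rm s}$ near $\overline D$, so it solves \eqref{eq:LS} and equals $v$. This determines $\rho u$ and hence $u$.
\end{proof}

\begin{remark}
In \cite{LLWY} the solution is sought locally in $W^{\gamma,q}$, with $q>2$ and $\gamma<n-\frac12-d(\frac12-\frac1q)$. By the Sobolev embedding theorem, $H^n_{\rm loc}\subset W^{\gamma,q}_{\rm loc}$. So the solution above, and its far-field pattern, are the ones considered there.
\end{remark}

\section{The inverse scattering problem}\label{sec:inverse}

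We now split the far-field pattern into a leading term and a residual, average the former, and bound the latter pointwise.

\subsection{The Born approximation}

Let $\kappa\ge\kappa_*$. Applying \eqref{eq:far} to $f=\rho u^{\rm i}+\rho v$, we obtain
\begin{equation}\label{eq:split}
u^\infty(\hat x,\theta,\kappa)=-\frac{C_d}n\kappa^{\frac{d+1}2-2n}\big[\widehat\rho(\kappa\hat x-\kappa\theta)+b(\hat x,\theta,\kappa)\big],
\end{equation}
where the residual
\[
b(\hat x,\theta,\kappa)=\big\langle\rho u^{\rm i}(\cdot,-\hat x,\kappa),\,v(\cdot,\theta,\kappa)\big\rangle
\]
contains all multiple scattering and is continuous in $\kappa$.

\subsection{Analysis of the leading term}

We begin with the law of large numbers that will remove the expectation.

\begin{lemma}\label{lm:X}
Let $X(\kappa)$, $\kappa\ge1$, be a complex-valued process with continuous paths such that
\[
\big|\E\big[X(\kappa)\overline{X(\kappa')}\big]\big|\lesssim\langle\kappa-\kappa'\rangle^{-2},\quad 1\le\kappa\le\kappa'\le2\kappa.
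\]
Then $A(Q):=\frac1Q\int_Q^{2Q}X(\kappa)d\kappa$ tends to $0$ almost surely as $Q\to\infty$.
\end{lemma}

\begin{proof}
Integrating the hypothesis over $[Q,2Q]^2$ gives $\E|A(Q)|^2\lesssim Q^{-1}$. Since $QA'(Q)=2X(2Q)-X(Q)-A(Q)$, we also have $\E|A'(Q)|^2\lesssim Q^{-2}$. By the Cauchy--Schwarz inequality,
\[
\E\int_1^\infty\Big|\frac{d}{dQ}|A(Q)|^2\Big|\,dQ\le2\int_1^\infty\E|A(Q)A'(Q)|\,dQ\lesssim\int_1^\infty Q^{-3/2}dQ<\infty.
\]
Thus $|A(Q)|^2$ has a limit almost surely. By Fatou's lemma this limit has expectation zero.
\end{proof}

Fix $\tau\ge0$ and $\hat x\in\Sp$, and define
\[
f(\kappa)=\kappa^{\frac m2}\widehat\rho\big(2(\kappa+\tau)\hat x\big),\quad g^c(\kappa)=\kappa^{\frac m2}\overline{\widehat\rho(2\kappa\hat x)},\quad g^r(\kappa)=\kappa^{\frac m2}\widehat\rho(-2\kappa\hat x).
\]

\begin{theorem}\label{tm:lead}
For $\eta\in\{c,r\}$, almost surely
\[
\lim_{Q\to\infty}\frac1Q\int_Q^{2Q}f(\kappa)g^\eta(\kappa)\,d\kappa=2^{-m}\widehat{a^\eta_\rho}(2\tau\hat x).
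\]
\end{theorem}

\begin{proof}
Write $g=g^\eta$. By \eqref{eq:cov}, the independence of $\rho_1$ and $\rho_2$, and \eqref{eq:strength},
\[
\E[f(\kappa)g(\kappa)]=\int_{\R^d}\kappa^m\sigma^\eta_\rho(y,2\kappa\hat x)e^{-2\ii\tau\hat x\cdot y}dy\longrightarrow2^{-m}\widehat{a^\eta_\rho}(2\tau\hat x)\quad\text{as }\kappa\to\infty.
\]
It remains to check that Lemma \ref{lm:X} applies to $X=fg-\E[fg]$.

Let $1\le\kappa\le\kappa'\le2\kappa$. Both $f(\kappa)$ and $g(\kappa)$ are combinations, with coefficients $1$ and $\pm\ii$, of two variables $\kappa^{m/2}\widehat{\rho_j}(\xi)$ with $2\kappa\le|\xi|\le2\kappa+2\tau$. If $\zeta$ is a corresponding frequency for $\kappa'$, then $|\xi-\zeta|\ge2|\kappa-\kappa'|-2\tau$ and $\langle\zeta\rangle^{-m_j}\le\langle\zeta\rangle^{-m}\lesssim(\kappa\kappa')^{-m/2}$. Hence \eqref{eq:cov} gives
\begin{equation}\label{eq:pair}
\big|\E\big[Y(\kappa)\overline{Z(\kappa')}\big]\big|\lesssim\langle\kappa-\kappa'\rangle^{-1},\quad Y,Z\in\{f,g\}.
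\end{equation}
Isserlis' formula \cite{Is} states that centered jointly Gaussian variables satisfy
\[
\E[Z_1Z_2Z_3Z_4]=\E[Z_1Z_2]\E[Z_3Z_4]+\E[Z_1Z_3]\E[Z_2Z_4]+\E[Z_1Z_4]\E[Z_2Z_3].
\]
Being multilinear, it holds for complex-valued variables as well. Therefore
\[
\E\big[X(\kappa)\overline{X(\kappa')}\big]=\E\big[f(\kappa)\overline{f(\kappa')}\big]\E\big[g(\kappa)\overline{g(\kappa')}\big]+\E\big[f(\kappa)\overline{g(\kappa')}\big]\E\big[g(\kappa)\overline{f(\kappa')}\big],
\]
which is $O(\langle\kappa-\kappa'\rangle^{-2})$ by \eqref{eq:pair}.
\end{proof}

\subsection{Analysis of the residual term}

The residual is small compared with $\kappa^{-m/2}$ before any averaging.

\begin{theorem}\label{tm:res}
For $\kappa\ge\kappa_*$ and $\hat x,\theta\in\Sp$, we have $\kappa^{\frac m2}|b(\hat x,\theta,\kappa)|\lesssim M^2\kappa^{-\varepsilon}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lm:K}, \eqref{eq:v}, and \eqref{eq:s},
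\[
|b|\le\|\rho u^{\rm i}(\cdot,-\hat x,\kappa)\|_-\|v\|_+\lesssim M^2\kappa^{2s+1-2n}=M^2\kappa^{-\frac m2-\varepsilon}.\qedhere
\]
\end{proof}

\subsection{Uniqueness of the inverse problem}

We can now prove the main theorem. The integrals in it are defined as soon as $Q\ge\kappa_*$, and $\kappa_*$ is almost surely finite by Lemma \ref{lm:rho}.

\begin{theorem}\label{tm:main}
Let $n\ge2$ and $d\in\{2,3\}$, and let $\rho$ satisfy Assumption \ref{as:rho}. For every $\tau\ge0$ and $\hat x\in\Sp$, almost surely
\begin{align}
\lim_{Q\to\infty}\frac1Q\int_Q^{2Q}\kappa^{m+4n-d-1}u^\infty(\hat x,-\hat x,\kappa+\tau)\overline{u^\infty(\hat x,-\hat x,\kappa)}\,d\kappa&=\frac{|C_d|^2}{n^22^m}\widehat{a^c_\rho}(2\tau\hat x),\label{eq:main1}\\
\lim_{Q\to\infty}\frac1Q\int_Q^{2Q}\kappa^{m+4n-d-1}u^\infty(\hat x,-\hat x,\kappa+\tau)u^\infty(-\hat x,\hat x,\kappa)\,d\kappa&=\frac{C_d^2}{n^22^m}\widehat{a^r_\rho}(2\tau\hat x).\label{eq:main2}
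\end{align}
Moreover, let $\{\tau_i\}_{i\in\mathbb N}$ be a bounded sequence of distinct positive numbers, and let $\{\hat x_j\}_{j\in\mathbb N}\subset\Sp$ be such that no nonzero homogeneous polynomial vanishes at every $\hat x_j$. Then, with probability one, the limits \eqref{eq:main1} and \eqref{eq:main2} at the pairs $(\tau_i,\hat x_j)$, $i,j\in\mathbb N$, uniquely determine $a^c_\rho$ and $a^r_\rho$, respectively.
\end{theorem}

\begin{proof}
Apply Theorem \ref{tm:lead} with increment $0$, with $\eta=c$, and in the directions $\pm\hat x$. It shows that the averages of $|g^c|^2$ and $|g^r|^2$ over $[Q,2Q]$ are almost surely bounded as $Q\to\infty$. The same holds for $|f|^2$, because $|f(\kappa)|\lesssim|g^c(\kappa+\tau)|$ and $[Q+\tau,2Q+\tau]\subset[Q+\tau,2(Q+\tau)]$.

Divide the integrands in \eqref{eq:main1} and \eqref{eq:main2} by $|C_d|^2/n^2$ and $C_d^2/n^2$, respectively. By \eqref{eq:split} and Theorem \ref{tm:res}, the results almost surely have the form
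\[
\Big(1+\frac\tau\kappa\Big)^{\frac{d+1}2-2n}\big(f+o(1)\big)\big(g^\eta+o(1)\big)=fg^\eta+o(1)\big(1+|f|^2+|g^\eta|^2\big)
\]
as $\kappa\to\infty$, with $\eta=c$ and $\eta=r$. The average of the last term tends to zero, so both formulas follow from Theorem \ref{tm:lead}.

Almost surely, the formulas hold at all of the countably many pairs $(\tau_i,\hat x_j)$. For uniqueness it thus suffices to show that $h\in C_0^\infty(D)$ vanishes if $\widehat h(2\tau_i\hat x_j)=0$ for all $i,j$. Expand the entire function $\widehat h$ as $\sum_{l\ge0}p_l$, where $p_l$ is a homogeneous polynomial of degree $l$. For each $j$, the entire function $t\mapsto\widehat h(t\hat x_j)=\sum_lp_l(\hat x_j)t^l$ of one variable has infinitely many zeros in a bounded set, so it is zero. Hence $p_l(\hat x_j)=0$ for all $l$ and $j$. By hypothesis every $p_l$ is zero, and $h=0$.
\end{proof}

\begin{remark}
For $d=2$, any infinite set of directions satisfies the hypothesis, since a nonzero homogeneous polynomial in two variables vanishes on only finitely many lines. For $d=3$, one may take any sequence that is dense in a nonempty open subset of $\mathbb S^2$.
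\end{remark}

\begin{remark}\label{rk:false}
The last sentence of \cite[Theorem 4.3]{LLWY} claims uniqueness from one increment $\tau_0>0$ and infinitely many directions, or from one direction $\hat x_0$ and infinitely many increments. The argument given there applies the one-variable identity theorem to a function of $d\ge2$ variables. Both claims fail, for every admissible $m$ and every choice of $\tau_0$ and $\hat x_0$.

To see this, let $p(\xi)=e\cdot\xi$, where $e$ is a unit vector orthogonal to $\hat x_0$. Choose real $\varphi,\psi\in C_0^\infty(D)$ with $\varphi\ne0$ and $\psi=1$ on $\operatorname{supp}\varphi$, and put
\[
h=p(\nabla)(\Delta+4\tau_0^2)\varphi,\qquad\text{so that}\qquad\widehat h(\xi)=p(\ii\xi)(4\tau_0^2-|\xi|^2)\widehat\varphi(\xi).
\]
Then $h\ne0$, and after scaling $\varphi$ we may assume $|h|\le\frac12$. Let $Z_j=(1-\Delta)^{-m/4}\dot W_j$, where $\dot W_1,\dot W_2$ are independent real white noises. For real $\phi\in C_0^\infty(D)$, the field $\phi Z_j$ has covariance operator $\phi(1-\Delta)^{-m/2}\phi$, so it is a GMIG field with principal symbol $\phi^2|\xi|^{-m}$. The potentials
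\[
\psi Z_1+\ii\psi Z_2\qquad\text{and}\qquad\psi\sqrt{1+h}\,Z_1+\ii\psi Z_2
\]
therefore satisfy Assumption \ref{as:rho}, and their strengths $(a^c_\rho,a^r_\rho)$ are $(2\psi^2,0)$ and $(2\psi^2+h,h)$. Yet $\widehat h(2\tau\hat x)=0$ whenever $\tau=\tau_0$ or $\hat x=\hat x_0$, so the limits \eqref{eq:main1}--\eqref{eq:main2} agree at all such pairs. Taking for $p$ any nonzero real homogeneous polynomial shows that the condition on the directions in Theorem \ref{tm:main} is also necessary.
\end{remark}

\section{Conclusion}\label{sec:con}

We have derived the recovery formulas of \cite{LLWY} from two Fourier estimates, the covariance bound \eqref{eq:cov} and the multiplier bound \eqref{eq:mult}. The wider range of $m$ comes from the choice of norm. In the unscaled space $H^s$ used in \cite{LLWY}, each of the two plane waves costs $\kappa^s$ and the integral operator costs $\kappa^{2s+1-2n}$, which bounds the residual $b$ by $\kappa^{4s+1-2n}$. In the scaled norms only the two factors of $\rho$ cost $\kappa^s$, and the bound becomes $\kappa^{2s+1-2n}$.

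In particular, the condition \eqref{eq:old}, whose optimality was left open in \cite{LLWY}, is not optimal. For the biharmonic equation, the range $m>\frac23$ extends to $m>-1$ in two dimensions, which includes white noise, and the range $m>2$ extends to $m>0$ in three dimensions. We make no claim that these lower bounds are sharp. As in \cite{LLWY}, the direct problem has been solved only for large wavenumbers, which is all that the recovery formulas require.

\begin{thebibliography}{99}

\bibitem{AF} R. A. Adams and J. J. F. Fournier, \emph{Sobolev Spaces}, 2nd ed., Academic Press, 2003.

\bibitem{Ag} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4), 2 (1975), 151--218.

\bibitem{BH20} L. Bourgeois and C. Hazard, On well-posedness of scattering problems in a Kirchhoff--Love infinite plate, SIAM J. Appl. Math., 80 (2020), 1546--1566.

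\bibitem{CHL} P. Caro, T. Helin, and M. Lassas, Inverse scattering for a random potential, Anal. Appl., 17 (2019), 513--567; arXiv:1605.08710.

\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 4th ed., Springer, 2019.

\bibitem{DEL} H. Davenport, P. Erd\H{o}s, and W. J. LeVeque, On Weyl's criterion for uniform distribution, Michigan Math. J., 10 (1963), 311--314.

\bibitem{Is} L. Isserlis, On a formula for the product-moment coefficient of any order of a normal frequency distribution in any number of variables, Biometrika, 12 (1918), 134--139.

\bibitem{LPS} M. Lassas, L. P\"aiv\"arinta, and E. Saksman, Inverse scattering problem for a two dimensional random potential, Comm. Math. Phys., 279 (2008), 669--703.

\bibitem{LLWa} J. Li, P. Li, and X. Wang, Inverse elastic scattering for a random potential, arXiv:2007.05790.

\bibitem{LLWb} J. Li, P. Li, and X. Wang, Inverse random potential scattering for elastic waves, arXiv:2102.07062.

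\bibitem{LLWc} J. Li, P. Li, and X. Wang, Inverse source problems for the stochastic wave equations: far-field patterns, SIAM J. Appl. Math., 82 (2022), 1113--1134.

\bibitem{LLWY} J. Li, P. Li, X. Wang, and G. Yang, Inverse random potential scattering for the polyharmonic wave equation using far-field patterns, arXiv:2407.15681. Statements and numbering refer to the arXiv version.

\bibitem{LLM} J. Li, H. Liu, and S. Ma, Determining a random Schr\"odinger operator: both potential and source are random, arXiv:1906.01240.

\bibitem{LW} P. Li and X. Wang, Inverse scattering for the biharmonic wave equation with a random potential, arXiv:2210.05900.

\bibitem{Ly} R. Lyons, Strong laws of large numbers for weakly correlated random variables, Michigan Math. J., 35 (1988), 353--359.

\bibitem{Ma} S. Ma, On recent progress of single-realization recoveries of random Schr\"odinger systems, arXiv:2005.10670.

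\bibitem{NIST} F. W. J. Olver, D. W. Lozier, R. F. Boisvert, and C. W. Clark, eds., \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{Va} G. Vainikko, Fast solvers of the Lippmann--Schwinger equation, in \emph{Direct and Inverse Problems of Mathematical Physics}, Kluwer, 2000, 423--440.

\bibitem{WXZ} T. Wang, X. Xu, and Y. Zhao, Stability for the inverse random potential scattering problem, arXiv:2512.21814.

\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Grad. Stud. Math. 138, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
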